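\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\Zh{\widehat{\Z}}
\def\Zpb{\overline{\Z}_p}
\def\Qpb{\overline{\Q}_p}
\def\Fpb{\overline{\mathbb{F}}_p}
\def\C{\mathcal{C}}
\def\S{\mathcal{S}}
\def\M{\mathcal{M}}
\def\FF{\mathfrak{F}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\title{Profinite rigidity for links from alternating quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

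\begin{document}

\begin{abstract}
Fix any infinite set of alternating groups. For every non-split link $L\subset S^3$, we show that among compact orientable 3-manifold groups, the profinite completion of $\pi_1(S^3-L)$ is determined by the finite quotients whose non-abelian composition factors belong to this set or have bounded order. In particular, these quotients determine the groups of all hyperbolic, two-bridge and Montesinos links. No finite set of non-abelian simple groups suffices.
\end{abstract}

\maketitle

\section{Introduction}

A link is often recognized in practice by mapping its group onto finite groups. Boileau and Friedl \cite{BF20} asked whether this always succeeds for prime knots. Write $\C(\Gamma)$ for the set of isomorphism classes of finite quotients of a group $\Gamma$, and $\M$ for the class of fundamental groups of compact orientable 3-manifolds. A group $\Delta\in\M$ is \emph{profinitely rigid in $\M$} if no other member of $\M$, up to isomorphism, has the same finite quotients.

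Cheetham-West and Xu \cite{CWX26} established this property for two-bridge links and for Montesinos links with three rational tangles. Xu \cite{Xu26} then established it for all lattices in $\mathrm{PSL}_2(\mathbb C)$ that lie in $\M$, and so for all hyperbolic links. Both results assume that \emph{all} finite quotients agree. We show that a thin family of quotients is enough, and our argument applies to every non-split link.

Throughout, $\S$ is a fixed infinite set of alternating groups, which may be arbitrarily sparse. For $d\ge1$, let $\FF_d$ be the class of finite groups each of whose composition factors is cyclic, or belongs to $\S$, or has order at most $d$. Put $\C_d(\Gamma)=\C(\Gamma)\cap\FF_d$.

\begin{theorem}\label{main}
For every non-split link $L\subset S^3$ there is an integer $d=d(L,\S)$ with the following property. If $\Gamma\in\M$ and $\C_d(\Gamma)=\C_d(\pi_1(S^3-L))$, then $\C(\Gamma)=\C(\pi_1(S^3-L))$.
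\end{theorem}

\begin{corollary}\label{maincor}
Let $L$ be a hyperbolic link, or a non-split two-bridge link, or a Montesinos link in the sense of \cite{CWX26} with any number of tangles. There is an integer $d$ such that every $\Gamma\in\M$ with $\C_d(\Gamma)=\C_d(\pi_1(S^3-L))$ is isomorphic to $\pi_1(S^3-L)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices that $\pi_1(S^3-L)$ be profinitely rigid in $\M$. This is proved in \cite{Xu26} when $L$ is hyperbolic, and in Sections 5.4 and 6.5 of \cite{CWX26} in the other cases.
\end{proof}

So the large simple groups of Lie type, and the alternating groups outside $\S$, can be discarded as composition factors. Nothing is assumed about the competing manifold: it may be toroidal or reducible. Theorem~\ref{main} is proved, independently of \cite{CWX26,Xu26}, in the following form.

\begin{theorem}\label{general}
Let $M$ be a compact orientable irreducible 3-manifold whose boundary is a non-empty union of tori. There is an integer $d$ such that, for $\Gamma\in\M$, the equality $\C_d(\Gamma)=\C_d(\pi_1M)$ implies $\C(\Gamma)=\C(\pi_1M)$.
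\end{theorem}

Theorem~\ref{main} is sharp in two respects. It fails for every link if $\S$ is replaced by a finite set of simple groups (Proposition~\ref{sharp1}). Its conclusion cannot be upgraded to an isomorphism for all links, because some link groups are not profinitely rigid (Proposition~\ref{sharp2}). On the other hand, we do not know whether the factors of order at most $d$ can be omitted, we obtain no explicit value of $d$, and we do not treat split links.

We outline the proof, which follows the plan of Liu's finiteness theorem for hyperbolic manifolds \cite{Liu23}; see \cite{Xu25} for finiteness in general. We may assume that $M$ fibers. We show that a competitor $N$ fibers with a fiber of bounded topology, compare twisted Lefschetz numbers, and bound the stretch factors and twist numbers of its monodromy. This leaves finitely many competitors, and a larger $d$ removes the wrong ones.

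The separability theorems normally used in such arguments give no control of composition factors. We recover that control in Section~\ref{sec:alt} by inserting a long tail into a permutation action and applying Jordan's theorem, a method modeled on work of Wilton \cite{Wil12} and Buran \cite{Bur21} for free groups. In Section~\ref{sec:fib}, Ax's theorem takes the place of Liu's regularity theorem and applies to non-hyperbolic manifolds as well. We also use the vanishing argument of Friedl--Vidussi \cite{FV13} and Ueki's use of cyclic resultants \cite{Uek18}. For related $p$-adic arguments in one variable, see \cite{Han26}.

\section{Preliminaries}

All 3-manifolds are compact, connected and orientable, and boundary spheres are capped off. We write $H(M)$ for $H_1(M;\Z)$ modulo torsion.

\subsection{Restricted completions}
The class $\FF_d$ contains all solvable groups and is closed under quotients, extensions and subdirect products. For a finitely generated group $\Gamma$, let $\Gamma_d$ be the inverse limit of its quotients in $\FF_d$. Then $\C_d(\Gamma)=\C_d(\Delta)$ if and only if $\Gamma_d\cong\Delta_d$. If $\Gamma'$ is normal in $\Gamma$ with quotient in $\FF_d$, its closure in $\Gamma_d$ is $\Gamma'_d$. See \cite[Sections 3.1 and 3.2]{RZ10}.

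\begin{definition}
A \emph{$d$-isomorphism} from $M$ to $N$ is an isomorphism $\Phi:(\pi_1M)_d\to(\pi_1N)_d$. A finite $\Gamma$-set $Y$ is \emph{admissible} if the image of $\Gamma$ in $\mathrm{Sym}(Y)$ belongs to $\FF_d$. We write $\fix_Y(\gamma)$ for the number of points of $Y$ fixed by $\gamma$.
\end{definition}

A $d$-isomorphism identifies the admissible sets of the two groups. It matches their regular covers with deck group in $\FF_d$, and restricts to $d$-isomorphisms between these covers. It also induces an isomorphism $H(M)\otimes\Zh\to H(N)\otimes\Zh$, again denoted by $\Phi$.

Call two elements of $\Gamma_d$ \emph{equivalent} if they generate conjugate closed subgroups. Equivalent elements have the same number of fixed points on each admissible set.

\begin{lemma}\label{indep}
If $\gamma_1,\dots,\gamma_r\in\Gamma_d$ are pairwise inequivalent, then the functions $Y\mapsto\fix_Y(\gamma_i)$ on admissible sets are linearly independent.
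\end{lemma}

\begin{proof}
In some finite quotient $Q$, the $\gamma_i$ generate pairwise non-conjugate cyclic subgroups $C_i$. Order these by size. The matrix $(\fix_{Q/C_j}(\gamma_i))$ is then triangular with non-zero diagonal.
\end{proof}

\subsection{Twisted homology}
For a character $\chi$ with values in the units of a commutative ring $R$, let $R[Y]_\chi$ be the permutation module on $Y$ twisted by $\chi$.

\begin{lemma}\label{hom}
Let $\Phi$ be a $d$-isomorphism from $M$ to $N$ and let $Y$ be admissible. Let $K$ be a finite extension of $\Q_p$ with ring of integers $O$, let $R=K[s]/(s^k)$, and let $\chi:H(M)\otimes\Zh\to(O[s]/(s^k))^\times$ be continuous. Then for $i=0,1$,
\[
\dim_K H_i(\pi_1M;R[Y]_\chi)=\dim_K H_i(\pi_1N;R[Y]_{\chi\Phi^{-1}}).
\]
\end{lemma}

\begin{proof}
Suppose a group acts on a finite module $V$ through a quotient $Q\in\FF_d$. Crossed homomorphisms correspond to lifts to $V\rtimes Q$, and the images of these lifts lie in $\FF_d$. So $H^0$ and $H^1$, and dually $H_0$ and $H_1$, depend only on the restricted completion. Apply this to the reductions of $(O[s]/(s^k))[Y]_\chi$ modulo powers of $p$. Since both groups are finitely presented, we may pass to the inverse limit and then invert $p$.
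\end{proof}

\subsection{3-manifold groups}
We collect the facts that we need; \cite{AFW15} is a general reference.

\begin{theorem}\label{facts}
Let $M$ be irreducible with non-empty toral boundary, and let $\Delta=\pi_1M$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{f1} A finite cover of $M$ fibers over the circle, and $\Delta$ virtually embeds in a right-angled Artin group \cite{Ago08,Wis21,PW14a,PW18}. Hence each abelian subgroup of $\Delta$ is a retract of a finite-index subgroup \cite{Min21}.
\item\label{f2} The JSJ decomposition is efficient: its vertex and edge groups are separable in $\Delta$ and inherit their full profinite topologies \cite{WZ10,AFW15}.
\item\label{f3} All finite-index subgroups of $\Delta$ are conjugacy separable \cite{HWZ13}. Hence the centralizer in $\widehat\Delta$ of an element of $\Delta$ is the closure of its centralizer in $\Delta$ \cite{Min12}.
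\item\label{f4} If $M$ is hyperbolic, a finitely generated subgroup of $\Delta$ is either a virtual fiber subgroup or geometrically finite. In the second case it is a retract of a finite-index subgroup \cite{Wis21,AFW15}.
\end{enumerate}
\end{theorem}

In any compact 3-manifold, the group of a connected, properly embedded, $\pi_1$-injective surface is separable \cite{PW14b}. By Stallings' theorem and the Poincar\'e conjecture, an epimorphism $\pi_1N\to\Z$ with finitely generated kernel is induced by a fibration.

\section{Alternating quotients}\label{sec:alt}

\subsection{Adding a tail}
Let $\Gamma=\langle A,t\mid tbt^{-1}=\theta(b),\ b\in B\rangle$ be an HNN extension, where $B\le A$. Let $\varepsilon:\Gamma\to\Z$ be the exponent sum of $t$. Let $\ell(\gamma)$ be the least number of letters $t^{\pm1}$ needed to write a conjugate of $\gamma$.

Suppose that $X$ is a finite transitive $\Gamma$-set with a point $x_0$ fixed by $B$. Put $X_k=X\sqcup\{y_1,\dots,y_k\}$. Let $A$ fix each $y_i$, and change the action of $t$ only by setting
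\[
x_0\mapsto y_1\mapsto\cdots\mapsto y_k\mapsto tx_0 .
\]
This composes the old action of $t$, extended by the identity, with the cycle $(x_0\,y_1\cdots y_k)$, which commutes with $B$. So $X_k$ is a transitive $\Gamma$-set.

\begin{lemma}\label{tail}
There are infinitely many $k$ for which $X_k$ is admissible for every $d$. Moreover, for $\gamma\in\Gamma$ and $k>\ell(\gamma)$,
\begin{equation}\label{count}
|\fix_{X_k}(\gamma)-\fix_X(\gamma)-\kappa|\le2\ell(\gamma),
\end{equation}
where $\kappa=k$ if $\varepsilon(\gamma)=0$, and $\kappa=0$ otherwise.
\end{lemma}

\begin{proof}
Compare $X_k$ with the disjoint union of $X$ and the $\Gamma$-set $\Z/k$ defined by $\varepsilon$. The actions of $A$ agree, and the actions of $t$ differ at two points. This proves \eqref{count}.

If $A$ acts trivially on $X$, then $\Gamma$ acts on $X_k$ through a cyclic group. Assume that it does not. Remove the $t$-edge leaving $x_0$ from the Schreier graph of $X$. The graph stays connected, since that edge lies on a $t$-cycle, say of length $c$. Let $m\ge0$ generate the group of $\varepsilon$-values of loops in the remaining graph. A point stabilizer in $X_k$ has image $\gcd(m,k+c)\Z$ under $\varepsilon$, so $X_k$ maps equivariantly onto $\Z/\gcd(m,k+c)$. If $m=0$, this map is bijective for large $k$, and $A$ acts trivially. Hence $m\ge1$.

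Take $k\equiv-c\pmod m$. The fibers of $X_k\to\Z/m$ have a common size $n$, and every large $n$ occurs. The group $\Gamma'=\varepsilon^{-1}(m\Z)$ acts transitively on each fiber. It is generated by $t^m$ and the groups $t^iAt^{-i}$, $0\le i<m$.

We claim that the action on a fiber is primitive when $n$ is large. The tail supplies more than $n/2$ consecutive points of one $t^m$-cycle that are fixed by all the groups $t^iAt^{-i}$. Consider a system of blocks of size at least two. The blocks meeting this cycle are permuted cyclically by $t^m$, and their number $m'$ is at most $n/2$. So each contains one of the fixed points, and is preserved by every $t^iAt^{-i}$. By transitivity there are no other blocks. A point stabilizer therefore has its $\varepsilon$-values in $mm'\Z$, which forces $m'=1$ and proves the claim.

Some element of $\Gamma'$ acts non-trivially on the fiber and moves at most $|X|$ points. By Jordan's theorem, a primitive group of sufficiently large degree with such an element contains the alternating group \cite[Theorem 3.3D]{DM96}. Thus the image of $\Gamma'$ in $\mathrm{Sym}(X_k)$ is a subdirect product of copies of $A_n$ or $S_n$. Choose $n$ with $A_n\in\S$.
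\end{proof}

\subsection{Non-fibered classes}
Let $N$ be any 3-manifold, and let $\psi:\Gamma=\pi_1N\to\Z$ be an epimorphism whose kernel is not finitely generated. Choose a $\pi_1$-injective surface dual to $\psi$, with dual graph $\mathcal G$. Then $\psi$ factors through the epimorphism $\Gamma\to\pi_1\mathcal G$. Each non-separating component of the surface defines an HNN splitting of $\Gamma$, and $\psi$ is a linear combination of the corresponding maps $\varepsilon$.

In each of these splittings we may assume $B\ne A$, after inverting $t$ if necessary. Indeed, if $b_1(\mathcal G)=1$ then $\psi=\pm\varepsilon$, and $B=A=\theta(B)$ would give $\ker\psi=A$. If $b_1(\mathcal G)\ge2$, then $B$ dies in $\pi_1\mathcal G$ and $A$ does not.

\begin{proposition}\label{vanish}
In this situation, $\Gamma_d$ is non-abelian. There is an admissible set $Y$ such that $H_1(\Gamma;K[Y]_{\alpha^\psi})\neq0$ for every field $K$ and every $\alpha\in K^\times$.
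\end{proposition}

\begin{proof}
If $b_1(\mathcal G)\ge2$, then $\psi$ factors through a non-abelian free quotient, and we take $Y$ to be a point. Otherwise $\psi=\pm\varepsilon$. Since $B$ is separable, some finite-index subgroup $U$ contains $B$ but not $A$. Apply Lemma~\ref{tail} to $X=\Gamma/U$ to obtain an admissible set $Y=X_k$. Its permutation group has an alternating composition factor. The point $x_0$ is fixed by $B$ but not by $A$, so $B$ has more orbits on $Y$ than $A$ has. The exact sequence
\[
H_1(\Gamma;K[Y]_{\alpha^\psi})\to H_0(B;K[Y])\to H_0(A;K[Y])
\]
completes the proof.
\end{proof}

\subsection{Separating loxodromic elements}
In this subsection $N$ is irreducible with non-empty toral boundary, $\Gamma=\pi_1N$, and $P$ is a hyperbolic JSJ piece of $N$, possibly $N$ itself. We fix a loxodromic element $\gamma\in\pi_1P$.

\begin{lemma}\label{avoid}
Let $\Lambda\le\Gamma$ be either the group of a JSJ piece other than $P$, or a geometrically finite subgroup of $\pi_1P$ containing no $\pi_1P$-conjugate of $\gamma$. Then some finite-index subgroup of $\Gamma$ contains $\Lambda$ and no conjugate of $\gamma$.
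\end{lemma}

\begin{proof}
By compactness, it suffices to exclude $g\gamma g^{-1}\in\overline\Lambda$ for $g\in\widehat\Gamma$.

Suppose first that $N=P$, and let $r:\Gamma_0\to\Lambda$ be a retraction from a finite-index subgroup. After conjugating $\gamma$ in $\Gamma$, we may assume $g\in\widehat{\Gamma_0}$, and then $\gamma\in\Gamma_0$. Applying $r$ shows that $\gamma$ and $r(\gamma)$ are conjugate in $\widehat{\Gamma_0}$. They are therefore conjugate in $\Gamma_0$, a contradiction.

In general, Theorem~\ref{facts}\ref{f2} gives an action of $\widehat\Gamma$ on the standard profinite tree of the JSJ decomposition, with a vertex $v$ stabilized by $\widehat{\pi_1P}$. An element fixing $v$ and another vertex fixes an edge at $v$ \cite{Rib17}. By the first case, applied to the peripheral subgroups of $P$, the element $\gamma$ fixes no such edge. Hence $v$ is its only fixed vertex. Now $g\gamma g^{-1}\in\overline\Lambda$ forces $\Lambda\le\pi_1P$ and $g\in\widehat{\pi_1P}$, contrary to the first case.
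\end{proof}

\begin{lemma}\label{klein}
Let $B\le\pi_1P$ be finitely generated with non-empty domain of discontinuity, and let $1\ne\gamma'\in\pi_1P$. Suppose that $\gamma$ is conjugate neither into $B$ nor into $\langle\gamma'\rangle$. For every $r$, there is a geometrically finite subgroup $\Lambda\ge B$ that contains no conjugate of $\gamma$, and such that $\gamma'$ fixes at least $r$ points of $\pi_1P/\Lambda$.
\end{lemma}

\begin{proof}
Choose round discs $D,D'\subset S^2$ that are disjoint from their non-trivial translates under $B$ and $\langle\gamma'\rangle$ respectively. Put $D_0=\overline{S^2-D}$. Choose small discs $D_1,\dots,D_r\subset D$ such that the half-spaces bounded by $D_0,\dots,D_r$ are at pairwise distance greater than the translation length of $\gamma$. As $\pi_1P$ is a lattice, it contains elements $g_i$ with $g_i(S^2-D')\subset D_i$. By Klein's combination theorem,
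\[
\Lambda=B*g_1\langle\gamma'\rangle g_1^{-1}*\cdots*g_r\langle\gamma'\rangle g_r^{-1}
\]
is a subgroup with non-empty domain of discontinuity. It is geometrically finite by Theorem~\ref{facts}\ref{f4}.

A cyclically reduced word of length at least two maps the complement of one of these half-spaces into another of them. So its translation length exceeds that of $\gamma$, and $\Lambda$ contains no conjugate of $\gamma$. The cosets $g_i^{-1}\Lambda$ are fixed by $\gamma'$. They are distinct because different free factors are not conjugate in $\Lambda$.
\end{proof}

\begin{proposition}\label{separate}
Assume that $b_1(N)\ge2$, that no JSJ torus separates $N$, and that $\gamma$ is non-zero in $H(N)$. Let $\gamma'\ne1$ belong to the group of a JSJ piece, and suppose that $\gamma$ is not conjugate into $\langle\gamma'\rangle$. Then $\gamma$ and $\gamma'$ are inequivalent in $\Gamma_d$.
\end{proposition}

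\begin{proof}
We find an HNN splitting and a finite transitive set $X$ with a $B$-fixed point such that
\begin{equation}\label{gap}
\fix_X(\gamma)=0,\qquad \fix_X(\gamma')>2\ell(\gamma)+2\ell(\gamma').
\end{equation}
By \eqref{count}, $\gamma$ and $\gamma'$ then have different numbers of fixed points on $X_k$ for all large $k$, and Lemma~\ref{tail} completes the proof.

Suppose that $N\ne P$. Let $P'$ be the piece containing $\gamma'$, and split $\Gamma$ along a JSJ torus adjacent to $P'$, so that $B\le\pi_1P'$. Then $\ell(\gamma)=\ell(\gamma')=0$. If $P'\neq P$, put $\Lambda=\pi_1P'$. If $P'=P$, take $\Lambda$ from Lemma~\ref{klein} with $r=1$. Lemma~\ref{avoid} gives a subgroup $U$, and $X=\Gamma/U$ satisfies \eqref{gap}.

Suppose that $N=P$. The vertices of the Thurston norm ball span $H^1(N;\Q)$, and they are not fibered classes because $b_1(N)\ge2$ \cite{Thu86}. So some non-fibered primitive class is non-zero on $\gamma$. The preceding subsection gives a splitting along a surface with $B\ne A$ and $\varepsilon(\gamma)\neq0$. In particular, $\gamma$ is not conjugate into $B$.

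The group $B$ is not a virtual fiber subgroup. Otherwise a finite-index subgroup of $\Gamma$ would act on the Bass--Serre tree through $\Z$, and the tree would be a line. Thus $B$ is geometrically finite of infinite index, and Lemma~\ref{klein} applies with $r>2\ell(\gamma)+2\ell(\gamma')$. Take $U\ge\Lambda$ from Lemma~\ref{avoid}. Since $\Lambda$ is separable, we may shrink $U$ so that the $r$ fixed cosets remain distinct. Again $X=\Gamma/U$ satisfies \eqref{gap}.
\end{proof}

\section{Fibrations}\label{sec:fib}

Suppose that a 3-manifold $N$ is the mapping torus of $f:F\to F$. A finite $\pi_1N$-set $Y$ determines a cover $F_Y$ of $F$ and a lift $f_Y$ of $f$. Put
\[
\zeta^N_Y(z)=\frac{\det(1-zf_Y\mid H_1(F_Y;\Q))}{\det(1-zf_Y\mid H_0(F_Y;\Q))}.
\]
Its poles are roots of unity. Its zeros are algebraic units, and they are invariant under inversion, with multiplicities, because $f_Y$ preserves the intersection form.

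For the rest of this section, $M$ is a mapping torus with $b_1(M)\ge2$, whose fiber $F$ has non-empty boundary and $\chi(F)<0$. Write $\Delta=\pi_1M$ and $H=H(M)$, and let $\varphi:H\to\Z$ be the fibered class. We are given a $d$-isomorphism $\Phi$ from $M$ to $N$, and write $\Gamma=\pi_1N$ and $H'=H(N)$.

\subsection{Twisted torsion}
The free-by-cyclic presentation of $\Delta$ has deficiency one. Consider the chain complex of the presentation 2-complex with coefficients in $\Z[H][Y]$. For a generator $x$ that is non-zero in $H$, let $P_x$ be the determinant of $1-x$ on this module. Let $D_x$ be the determinant of the Fox matrix with the block of $x$ deleted. The torsion $\tau_Y=D_x/P_x$ is independent of $x$, up to units.

Generators that are independent in $H$ give coprime polynomials $P_x$. Therefore $\tau_Y\in\Z[H]$, and the $P_x$ have no common zero in codimension one. Specializing by $\varphi$ takes $\tau_Y$ to $\zeta^M_Y$, up to a unit. If $\chi$ is a character with values in a field and some $P_x(\chi)\ne0$, then the complex twisted by $\chi$ has $H_1=0$ if and only if $\tau_Y(\chi)\ne0$. In that case it is acyclic, with torsion $\tau_Y(\chi)$.

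For a Laurent polynomial $q$, let $W(q)$ be the rational span of the differences of its exponents.

\subsection{Rationality}
We use Ax's theorem \cite{Ax71} in the following form. Let $y_1,\dots,y_r$ be power series in several variables over a field of characteristic zero, without constant terms and linearly independent over $\Q$. Then the field generated by the $y_i$ and the $e^{y_i}$ has transcendence degree at least $r$ plus the rank of the Jacobian matrix of the $y_i$.

\begin{lemma}\label{rational}
Let $Y$ be admissible, and let $q$ be an irreducible factor of $\tau_Y$ over $\overline\Q$. There is a unit $\mu\in\Zh^\times$ such that $\Phi(W(q)\cap H)\subset\mu H'$.
\end{lemma}

\begin{proof}
Put $W=W(q)$ and $\Lambda=W\cap H$, of rank $k\ge1$. Choose a prime $p$ and an embedding $\overline\Q\subset\Qpb$ under which all non-zero coefficients of $q$ are units. Let $\T$ and $\T'$ be the character tori of $H$ and $H'$ over $\Qpb$, and let $V\subset\T$ be the zero set of $q$.

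Characters with values in $\Zpb^\times$ extend continuously to $H\otimes\Zh$. So $\chi\mapsto\chi\Phi^{-1}$ is a group isomorphism $\Psi:\T(\Zpb)\to\T'(\Zpb)$. In logarithmic coordinates it is locally linear, and is given by the $p$-component $\Phi_p$ of $\Phi$.

Let $Z\subset\T$ and $Z'\subset\T'$ be the Zariski closed sets where $H_1$ with coefficients in $\Qpb[Y]_\chi$ is non-zero. By Lemma~\ref{hom}, $\Psi$ matches their $\Zpb$-points. Since $V\subset Z\ne\T$, we have $Z'\ne\T'$. At each smooth point $x\in V(\Zpb)$, the map $\Psi$ therefore sends the analytic germ of $V$ into a hypersurface component $V'=\{q'=0\}$ of $Z'$. Only finitely many $V'$ occur.

An invariant vector field $u\in\Hom(H,\Qpb)$ is tangent to $V$ exactly when $q$ divides its derivative along $u$. By comparing Newton polytopes, this happens exactly when $u$ vanishes on $W$. The same holds for $V'$. Hence $\Phi_p(W\otimes\Q_p)=W'\otimes\Q_p$, where $W'=W(q')$. In particular, $W'$ does not depend on $x$. Put $\Lambda'=W'\cap H'$.

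\emph{The case $k=1$.} Here $V$ is a coset of the subtorus $S$ annihilating $\Lambda$, and each $V'$ is a coset of the subtorus $S'$ annihilating $\Lambda'$. The divisible group $\Psi(S(\Zpb))$ meets only finitely many cosets of $S'$, so it lies in $S'$. Testing on characters of finite order gives $\Phi^{-1}(\Lambda')\subset\Lambda\otimes\Zh$. As $\Lambda$ and $\Lambda'$ are direct summands of rank one, the lemma follows.

\emph{The case $k\ge2$, at the prime $p$.} The hypersurfaces $V$ and $V'$ are pulled back from hypersurfaces $V_0$ and $V_0'$ in the character tori $\T_0$ and $\T_0'$ of $\Lambda$ and $\Lambda'$. Both have finite stabilizers under translation. Let $u=(u_1,\dots,u_k)$ be logarithmic coordinates along the germ of $V_0$ at $x$, viewed as power series in $k-1$ variables. Let $u'$ be the corresponding coordinates on $V_0'$, which are linear in $u$. The $u_i$ are linearly independent over $\Qpb$. Otherwise the germ would be a hyperplane, and $V_0$ would have infinite stabilizer.

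Let $C\subset\T_0\times\T_0'$ be the Zariski closure of the germ $(e^u,e^{u'})$, and let $S$ be the smallest subtorus containing $C$. Its dimension $r$ is the rank over $\Q$ of $(u,u')$, and it projects onto both factors. Ax's theorem gives $k+\dim C\ge r+k-1$. So $C$ has codimension at most one in $S$, and is a component of the preimage of $x^{-1}V_0$.

Consequently $C$ is invariant under the identity component of the kernel of $S\to\T_0$. Since $C$ projects densely to a translate of $V_0'$, whose stabilizer is finite, this identity component is trivial. Thus $r=k$, and $\Phi_p$ restricts on $W$ to a rational isomorphism $J:W\to W'$.

\emph{The case $k\ge2$, at the other primes.} Choose $n\geq1$ with $nJ^{-1}\Lambda'\subset\Lambda$, and let $g:\T_0\to\T_0'$ be the isogeny dual to $nJ^{-1}$. Define a homomorphism $\Theta:\T(\Zpb)\to\T_0'(\Zpb)$ by
\[
\Theta(\chi)(h')=\chi(n\Phi^{-1}h'-nJ^{-1}h').
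\]
Characters congruent to $1$ factor through $H\otimes\Z_p$, so $\Theta$ kills them. Thus $\Theta$ factors through the reduction $\T(\Fpb)$.

For a smooth point $x\in V(\Zpb)$, the hypersurface $\Theta(x)g(V_0)$ shares a germ with the image of $V_0'$ under the $n$th power map. So the two coincide. There are finitely many $V_0'$, and $g(V_0)$ has finite stabilizer. Hence $\Theta(x)$ takes finitely many values.

Every point of the reduced hypersurface $\overline V(\Fpb)$ lifts to $V(\Zpb)$, by Weierstrass preparation along a one-parameter subgroup. The lift can be chosen smooth, as smooth points are dense. So $\Theta$ takes finitely many values on $\overline V(\Fpb)$.

Translate the components of $\overline V$ to pass through $1$. They generate a subtorus in a bounded number of steps. This subtorus is the whole torus, since otherwise the reduction of $q$ would be a polynomial in a single monomial, contrary to $k\ge2$. Thus $\Theta$ has finite image on the divisible group $\T(\Fpb)$, and is trivial. It follows that $\Phi^{-1}=J^{-1}$ on $\Lambda'$. As both lattices are direct summands, $\Phi(\Lambda)=\Lambda'$, and we take $\mu=1$.
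\end{proof}

\subsection{Aligning fibrations}

\begin{proposition}\label{align}
There are constants $d_0$ and $e_0$, depending only on $M$ and $\varphi$, with the following property. If $d\ge d_0$, then $N$ is a mapping torus whose fiber $F'$ has non-empty boundary, and there are positive integers $n$ and $e\le e_0$ such that
\begin{equation}\label{zeta}
\zeta^N_Y(z^n)=\zeta^M_Y(z^e)\quad\text{for every admissible }Y.
\end{equation}
In particular, $n\chi(F')=e\chi(F)$.
\end{proposition}

\begin{proof}
\emph{Step 1: separating the units.} Let $\mu$ run through representatives of $\Zh^\times/\{\pm1\}$, and put $H^\mu=\{h\in H:\Phi h\in\mu H'\}$. These saturated subgroups are linearly independent. To see this, take a minimal dependent family $h_i$ drawn from their bases, and write $\Phi h_i=\mu_ih_i'$. The $h_i'$ form a minimal dependent family over each $\Q_p$, hence over $\Q$. Comparing the two relations shows that each $\mu_i/\mu_1$ is a rational number. Being a unit at every prime, it is $\pm1$. So the family lies in a single basis, which is absurd.

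Let $W$ be the sum of the spaces $W(q)$, over all irreducible factors $q$ of $\tau_Y$ and all finite $\Delta$-sets $Y$. Fix finitely many of these spaces that span $W$, and choose $d_0$ so that the sets $Y$ involved are admissible. Put $\Lambda=W\cap H$ and $\Lambda^\mu=\Lambda\cap H^\mu$. By Lemma~\ref{rational} and independence, each $\Lambda^\mu$ is the saturated lattice spanned by a subfamily of the chosen spaces. The index $e$ of $\bigoplus\Lambda^\mu$ in $\Lambda$ is therefore finite, and bounded by a constant $e_0$ independent of $N$ and $\Phi$.

\emph{Step 2: a class on $N$.} Define $J:\bigoplus\Lambda^\mu\to H'$ by $J=\mu^{-1}\Phi$ on $\Lambda^\mu$. Its image has index $e$ in its saturation, as one sees after tensoring with $\Zh$. So $e\varphi J^{-1}$ extends to a homomorphism $\psi:H'\to\Z$, and
\[
\psi(\Phi h)=\mu e\varphi(h)\qquad(h\in\Lambda^\mu).
\]
The function $\zeta_Y^M$ has degree $-\chi(F)|Y|>0$, so $\varphi$ is non-zero on $\Lambda$. Write $\psi=n\psi_0$ with $\psi_0$ primitive and $n\ge1$.

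For admissible $Y$, group the irreducible factors of $\tau_Y$ according to Lemma~\ref{rational}. Conjugate factors have the same support. Hence, up to a scalar and a monomial, $\tau_Y=\prod\tau^\mu$ with $\tau^\mu\in\Q[\Lambda^\mu]$. Let $A_\mu\in\Q[z^{\pm1}]$ be the specialization of $\tau^\mu$ under $e\varphi$. Then $\prod A_\mu(z)$ equals $\zeta^M_Y(z^e)$, up to a scalar and a monomial.

\emph{Step 3: $N$ fibers.} Fix a prime $p$ and $\alpha\in\Zpb^\times$. The character $\alpha^{\psi\Phi}$ of $H$ takes $\tau_Y$ to a non-zero multiple of $\prod A_\mu(\alpha^\mu)$. The $p$-component of $\psi\Phi$ is non-zero on some generator $x$. So $P_x$ does not vanish at this character when $\alpha$ has infinite order. By Lemma~\ref{hom}, for every admissible $Y$ there are $K$ and $\alpha$ with $H_1(\Gamma;K[Y]_{\alpha^\psi})=0$. Proposition~\ref{vanish} shows that $\ker\psi_0$ is finitely generated. Thus $\psi_0$ is a fibered class, with some fiber $F'$.

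\emph{Step 4: comparing zeros.} Let $K=\Q_p(\alpha)$, and twist $K[[s]][Y]$ by the character $(\alpha(1+s))^\psi$ on $\Gamma$ and by the corresponding character on $\Delta$. We compute $\length H_1-\length H_0$ for both groups. For $\Gamma$, the Wang sequence gives the order of $\zeta_Y^N(z^n)$ at $\alpha$. For $\Delta$, it is the order in $s$ of the torsion $\prod A_\mu(\alpha^\mu(1+s)^\mu)$. These lengths are determined by the homology with coefficients modulo high powers of $s$. So Lemma~\ref{hom} gives
\begin{equation}\label{orders}
\ord_{z=\alpha}\zeta^N_Y(z^n)=\sum_\mu\ord_{z=\alpha^\mu}A_\mu(z).
\end{equation}

Summing over $\alpha$ shows that $\deg\zeta_Y^N/|Y|$ is independent of $Y$. If $F'$ were closed, this ratio would be $-\chi(F')+b_0(F'_Y)/|Y|$. That number changes when a point is replaced by a quotient $H_1(F';\Z/2)\rtimes\Z/m$ of $\Gamma$; note that $F'$ is not a sphere, as $b_1(N)\ge2$. Hence $F'$ has boundary.

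If $\alpha$ is a root of unity, then $\alpha^\mu$ is a Galois conjugate of $\alpha$. So \eqref{orders} shows that the two sides of \eqref{zeta} have the same order at $\alpha$. Let $R_N$ and $R_M$ be the monic integer polynomials formed from their remaining zeros. Both are reciprocal of even degree.

The elements $\alpha^m$ and $\alpha^{\mu m}$ generate the same closed subgroup of $\Zpb^\times$, so $\alpha^m-1$ and $\alpha^{\mu m}-1$ have the same valuation. Using \eqref{orders} for every $p$, we obtain
\[
|\mathrm{Res}(R_N,z^m-1)|=|\mathrm{Res}(R_M,z^m-1)|\ne0\qquad(m\ge1).
\]
By Fried's theorem \cite{Fri88}, a monic real reciprocal polynomial of even degree is determined by these numbers when none of them vanishes. Hence $R_N=R_M$. Both sides of \eqref{zeta} equal $1$ at $z=0$, so they agree.
\end{proof}

The conclusion of Proposition~\ref{align} passes to corresponding regular covers with deck group in $\FF_d$, with the lifted fibrations and new values of $n$ and $e$. One applies \eqref{zeta} to the sets induced from the corresponding subgroups.

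\section{Monodromies}

\subsection{Lefschetz numbers}
For a mapping torus whose fiber has boundary,
\[
\log\zeta_Y(z)=\sum_{m\ge1}L_m(Y)z^m/m,
\]
where $L_m(Y)$ is the Lefschetz number of $f_Y^m$. The \emph{period} of a group element is its value under the fibered class.

For $M$, represent the monodromy by a cellular map of a rose and take traces on cellular chains. We get a constant $C>1$ and sets $\Omega_m\subset\Delta$ of elements of period $m$, with $|\Omega_m|\le C^m$, such that
\begin{equation}\label{LM}
L^M_m(Y)=\sum_{\eta\in\Omega_m}w(\eta)\fix_Y(\eta).
\end{equation}
The integers $w(\eta)$ do not depend on $Y$.

For $N$ we use the Nielsen--Thurston normal form. Call a monodromy $f$ \emph{pure} if it preserves each boundary circle, each canonical reducing curve and each complementary subsurface, and if on each subsurface it is either the identity or a pseudo-Anosov map fixing all boundary prongs. Every mapping class has a pure power, with exponent bounded in terms of the surface. For pure $f$, the JSJ tori of $N$ are the suspensions of the reducing curves.

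Lefschetz numbers add over the subsurfaces, and annuli contribute zero. The index computations of \cite{JG93} therefore give
\begin{equation}\label{LN}
L_m^N(Y)=\sum_x\ind(f^m,x)\fix_Y(\gamma_x)-\sum_\delta w_\delta\fix_Y(\delta^m).
\end{equation}
Here $x$ runs over the fixed points of $f^m$ in the interiors of the pseudo-Anosov subsurfaces, and $\gamma_x$ is the closed orbit of period $m$ through $x$. The index is non-zero and constant along $f$-orbits. Each $\gamma_x$ is loxodromic in its piece, and different $f$-orbits give non-conjugate elements.

The second sum has one term for each identity subsurface $S$, where $\delta$ is the circle factor and $w_\delta=-\chi(S)$. It also has one term for each boundary circle of a pseudo-Anosov subsurface, where $\delta$ is the boundary orbit and $w_\delta$ is the number of prongs. All these $\delta$ have period one, and $w_\delta>0$.

Each reducing curve $c$ thus has elements $\delta^+$ and $\delta^-$ in its JSJ torus, one from each side. They satisfy $\delta^+=\delta^-c^{k_c}$ for an integer $k_c$. Composing $f$ with the Dehn twist about $c$ changes $k_c$ by $\pm1$. So the restrictions of $f$ to the subsurfaces, together with the \emph{twist numbers} $k_c$, determine $f$ up to isotopy.

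\begin{lemma}\label{match}
In the setting of \eqref{zeta}, suppose that the monodromy of $N$ is pure and that no reducing curve separates $F'$. Fix $m$, and put $m'=m\chi(F)/\chi(F')$. Every element $\gamma_x$ or $\delta^m$ in \eqref{LN} is equivalent in $\Gamma_d$ to an element of $\Phi(\Omega_{m'})$. Elements $\gamma_x$ from different $f$-orbits are inequivalent.
\end{lemma}

\begin{proof}
All the elements in \eqref{LN} have the same period. So by Proposition~\ref{separate}, $\gamma_x$ is inequivalent to every $\delta^m$, and to every $\gamma_{x'}$ from another orbit. Collect the terms of \eqref{LN} into equivalence classes. No cancellation occurs, since the weights within each class have one sign. By Lemma~\ref{indep}, $L_m^N$ is not identically zero.

Now \eqref{zeta} shows that $m'=nm/e$ is an integer and that $L_m^N=(m/m')L^M_{m'}$. Compare with \eqref{LM} and apply Lemma~\ref{indep} again.
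\end{proof}

\subsection{A homological lemma}
To bound a twist number we need a cover of bounded degree in which the reducing curve survives in homology. The next lemma provides it.

\begin{lemma}\label{survive}
Let $M$ be irreducible with non-empty toral boundary, and suppose that its Seifert pieces are products $S\times S^1$ with $\chi(S)<0$. Let $1\ne\eta\in\Delta=\pi_1M$, and let $1\neq g\in\widehat\Delta$ commute with $\eta$. Then there are a normal subgroup $U\le\Delta$ of finite index $D$ and a homomorphism $h:U\to\Z$ whose completion does not vanish on $g^D$.
\end{lemma}

\begin{proof}
It suffices to find a homomorphism to $\Z$, defined on some finite-index subgroup, whose completion is non-zero on a power of $g$. If $g$ is conjugate into the closure of an abelian subgroup, this follows from Theorem~\ref{facts}\ref{f1}. Assume that it is not.

By Theorem~\ref{facts}\ref{f3}, $g$ lies in the closure of the centralizer of $\eta$. A non-abelian centralizer is conjugate into a Seifert piece \cite[Section 2.5]{AFW15}. So we may assume $g\in\widehat{\pi_1S}\times\Zh$, and its projection $g_0\in\widehat{\pi_1S}$ is not conjugate into the closure of a boundary subgroup. The same is true in some finite quotient of $\pi_1S$.

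That quotient factors through the group of a closed hyperbolic orbifold $O$, obtained by capping $\partial S$ with cone discs of suitable order. Torsion elements of $\widehat{\pi_1O}$ are conjugate into the cone groups \cite[Theorem 5.1]{BCR16}. Hence $g_0$ has infinite order in $\widehat{\pi_1O}$.

A non-trivial power $g_1$ of its image lies in the completion of a closed orientable surface subgroup. Choose an open normal subgroup $U_1$ of this completion not containing $g_1$. Then $g_1$ is non-zero in the abelianization of $\langle g_1\rangle U_1$, which is torsion-free.

We obtain a homomorphism to $\Z$ on a finite-index subgroup of $\pi_1(S\times S^1)$. It vanishes on all peripheral subgroups, and its completion is non-zero on a power of $g$. By efficiency, it is defined on a JSJ piece of a finite cover of $M$. Extend it by zero over the other pieces.
\end{proof}

\subsection{Proof of the main theorem}
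A non-split link has irreducible exterior, so Theorem~\ref{main} follows from Theorem~\ref{general}.

\begin{proof}[Proof of Theorem~\ref{general}]
Choose a fibered regular finite cover of $M$. Suppose first that its fiber is a disc or an annulus. We may then take the cover to have abelian fundamental group. Let $d$ be at least its degree, and let $\Gamma'\le\Gamma$ be the corresponding subgroup of a competitor, so that $\Gamma'_d$ is abelian.

By Proposition~\ref{vanish}, an epimorphism $\Gamma'\to\Z$ has finitely generated kernel, which is a free or surface group. This kernel is abelian, since otherwise $\Gamma'$ would have a non-abelian finite solvable quotient. Thus all finite quotients of $\Gamma$ and of $\pi_1M$ lie in $\FF_d$, and we are done.

Now assume that the fiber has negative Euler characteristic and that the theorem fails. There are integers $d_j\to\infty$ and $d_j$-isomorphisms $\Phi_j$ from $M$ to manifolds $N_j$, with $\C(\pi_1N_j)\ne\C(\pi_1M)$. By \emph{refining} we mean passing to a subsequence and replacing $M$ and the $N_j$ by corresponding regular covers of bounded degree. As $M$ has finitely many covers of each degree, we can keep the cover of $M$ independent of $j$. We first show that, after finitely many refinements, all the $N_j$ are homeomorphic.

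\emph{Step 1: the fibers.} Refine so that $M$ is fibered, $b_1(M)\ge2$, and its Seifert pieces are products. Proposition~\ref{align} gives fibrations of the $N_j$ with fibers of bounded topology. So we may assume that they have a common fiber $F'$.

Refine so that $F'$ is replaced by its mod $2$ homology cover. Then no reducing curve separates the fiber. Indeed, if $c$ separates $F'$, each side carries a mod $2$ class vanishing on $c$. So every vertex in the dual graph of the preimage of $c$ has valence at least two. This finite graph is edge-transitive, and hence has no separating edge.

After a further cyclic cover and a subsequence, the monodromies $f_j$ are pure and have the same reducing curves. The identity \eqref{zeta} persists, and Lemma~\ref{match} applies.

\emph{Step 2: the stretch factors.} Let $\lambda$ be the stretch factor of a pseudo-Anosov restriction of $f_j$. The number of its interior $f_j$-orbits of period dividing $m$ has exponential growth rate $\lambda$. By Lemma~\ref{match}, this number is at most $|\Omega_{m'}|\le C^{m|\chi(F)|}$. Thus $\lambda\le C^{|\chi(F)|}$.

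A surface has only finitely many conjugacy classes of pseudo-Anosov maps with bounded stretch factor \cite[Theorem 14.9]{FM12}. Passing to a subsequence and conjugating, we may assume that the $f_j$ have the same restrictions to all the subsurfaces.

\emph{Step 3: the twist numbers.} Fix a reducing curve. Let $c_j,\delta_j^\pm\in\pi_1N_j$ be the associated elements, and let $k_j$ be the twist number. Regard these elements in $\Delta_{d_j}$ through $\Phi_j^{-1}$. By Lemma~\ref{match} with $m=1$, we may assume that $\delta_j^\pm$ is equivalent to a non-trivial element $\eta^\pm\in\Delta$ independent of $j$. Conjugate all three elements simultaneously so that $\delta_j^+$ and $\eta^+$ generate the same closed subgroup. Then $c_j$ commutes with $\eta^+$.

Lift the $c_j$ to $\widehat\Delta$, and pass to a subsequence converging to an element $g$. Each open subgroup of $\widehat\Delta$ contains the kernel of $\widehat\Delta\to\Delta_{d_j}$ for large $j$. So $g$ commutes with $\eta^+$. The curve is non-separating, so $c_j$ survives in a quotient $H_1(F';\Z/2)\rtimes\Z/m$ of bounded order. Hence $g\ne1$.

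Take $U$, $D$ and $h$ from Lemma~\ref{survive}, and let $M^*$ and $N_j^*$ be the corresponding covers. The value $h(g^D)$ is non-zero modulo some integer, so the same holds for $h(c_j^D)$ when $j$ is large. Thus $[c_j^D]\ne0$ in $H(N_j^*)$.

Let $a_j^\pm\in H(N_j^*)$ be the class of $(\delta_j^\pm)^D$. Then
\[
a_j^+\wedge a_j^-=k_j\,[c_j^D]\wedge a_j^-.
\]
The period vanishes on $[c_j^D]$ and not on $a_j^-$. So this element is non-zero whenever $k_j\neq0$, and it is divisible by $k_j$.

On the other hand, $\Phi_j^{-1}(a_j^\pm)=\nu_j^\pm b_j^\pm$, where $\nu_j^\pm\in\Zh^\times$ and $b_j^\pm\in H(M^*)$ is the class of a $\Delta$-conjugate of $(\eta^\pm)^D$. There are only finitely many such classes. Therefore each non-zero $k_j$ divides one of finitely many non-zero elements $b_j^+\wedge b_j^-$ of $\bigwedge^2H(M^*)$. The $k_j$ are bounded.

Treating each reducing curve in turn, we obtain a subsequence with isotopic monodromies. The refined manifolds $N_j$ are then homeomorphic.

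\emph{Step 4: returning to the original manifolds.} Along a subsequence, one manifold covers all the original $N_j$ with a fixed degree, and its double covers their doubles. A closed orientable 3-manifold maps with a given non-zero degree onto only finitely many closed orientable 3-manifolds \cite{Liu20}. So we may assume that the doubles are homeomorphic.

We recover $N_j$ by cutting its double along disjoint, non-parallel incompressible tori. Each is isotopic to a JSJ torus or to a vertical torus in a Seifert piece, because the double is irreducible and its group is not virtually solvable. Up to Dehn twists, the base of a Seifert piece has only finitely many systems of disjoint, non-parallel essential curves. These twists lift to twists along vertical tori. Hence only finitely many $N_j$ occur up to homeomorphism.

One group $\Gamma$ therefore equals $\pi_1N_j$ for infinitely many $j$. It satisfies $\C_d(\Gamma)=\C_d(\pi_1M)$ for every $d$, so $\C(\Gamma)=\C(\pi_1M)$. This is a contradiction.
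\end{proof}

\section{Further remarks on sharpness}

\subsection{Finitely many simple groups}
Together with Theorem~\ref{main}, the next proposition shows that a set of alternating groups has the property in that theorem if and only if it is infinite.

\begin{proposition}\label{sharp1}
Let $\Delta\in\M$, and let $\mathcal T$ be a finite set of non-abelian finite simple groups. There is $\Gamma\in\M$ with $\C(\Gamma)\ne\C(\Delta)$, such that $\Gamma$ and $\Delta$ have the same finite quotients with all non-abelian composition factors in $\mathcal T$.
\end{proposition}

\begin{proof}
Choose distinct primes $p,q,r$ larger than the order of every member of $\mathcal T$. Let $B$ be the group of the Brieskorn homology sphere $\Sigma(p,q,r)$, and put $\Gamma=\Delta*B$, which is the group of a connected sum.

A non-trivial finite quotient of the perfect group $B$ has a non-abelian simple quotient. This is a quotient of the $(p,q,r)$ triangle group, so its order is divisible by $p$, $q$ or $r$. It cannot be a section of a group whose non-abelian composition factors lie in $\mathcal T$. Hence every homomorphism from $\Gamma$ to such a group kills $B$.

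However, $\widehat\Gamma\to\widehat\Delta$ is onto and has non-trivial kernel, since $B$ is residually finite. Finitely generated profinite groups are Hopfian, so $\widehat\Gamma\not\cong\widehat\Delta$.
\end{proof}

\subsection{Links that are not rigid}
The following example rescales a Seifert fiber by a profinite unit, as in Hempel's construction \cite{Hem14}.

\begin{proposition}\label{sharp2}
There are two non-split four-component links whose groups have the same finite quotients but are not isomorphic.
\end{proposition}

\begin{proof}
Identify the exterior of the Hopf link with $T^2\times[0,1]$, with group $\langle x,y\rangle$. For $k=1,2$, add to the Hopf link a curve of slope $x$ at height $1/4$ and a curve of slope $z_k=x^ky^5$ at height $3/4$. The exterior of the resulting link has two JSJ pieces. Each is the product of a pair of pants and a circle, and their fibers are $x$ and $z_k$. Its group is
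\[
\Delta_k=\langle x,y,a,b\mid[x,y],\ [x,a],\ [z_k,b]\rangle.
\]

Choose $\mu\in\Zh^\times$ with $\mu\equiv2\pmod5$, and put $\nu=(2-\mu)/5\in\Zh$. The substitution $x\mapsto x^\mu$, $y\mapsto x^\nu y$ is an automorphism of $\Zh^2$. It preserves the closure of $\langle x\rangle$ and takes $z_1$ to $z_2$. Fixing $a$ and $b$, it extends to an isomorphism $\widehat{\Delta_1}\to\widehat{\Delta_2}$.

The non-trivial elements of $\Delta_k$ with non-abelian centralizer are the conjugates of non-trivial powers of $x$ and $z_k$. So the set of primitive classes $\{\pm x,\pm z_k\}$ in the abelianization $\Z^4$ is an invariant of the group. The class $z_1-x$ is divisible by $5$, while neither $z_2-x$ nor $z_2+x$ is. Hence $\Delta_1\not\cong\Delta_2$.
\end{proof}

\end{document}
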